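\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}
\centerline{\sc \Large A Short Proof of Asymptotic Normality of the MLE}
\vspace{1pc}
\centerline{\sc \Large for Perturbed Multiscale Dynamical Systems}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc}We give a short, self-contained proof of the theorem of Gailus and Spiliopoulos that the maximum likelihood estimator (MLE) in a fully coupled slow-fast diffusion with small noise is asymptotically normal, with all scaled moments converging, uniformly on compact parameter sets. A single inequality for the log-likelihood ratio replaces the Ibragimov-Has'minskii method. That inequality needs no rate of averaging, so no Poisson equation has to be differentiated in the slow variable. Apart from stochastic calculus, we use only textbook elliptic estimates on balls. The proof also shows that convergence in distribution holds without any relation between the two small parameters.

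\section{Introduction}\label{S:intro}
Systems with a slow and a fast component, both subject to noise, occur throughout the sciences, and their drift must often be calibrated from one observed trajectory. We consider the estimation of $\theta\in\Theta\subset\mathbb{R}^D$ from a path on $[0,T]$ of
\begin{align}
dX_t&=c_\theta(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t,\label{model}\\
dY_t&=\frac1\delta f(X_t,Y_t)dt+\frac1{\sqrt\delta}\tau_1(X_t,Y_t)dW_t+\frac1{\sqrt\delta}\tau_2(X_t,Y_t)dB_t,\nonumber\\
X_0&=x_0\in\mathcal X=\mathbb R^{\hat d},\qquad Y_0=y_0\in\mathcal Y=\mathbb R^{d-\hat d}.\nonumber
\end{align}
The Wiener processes $W$ and $B$ are independent, the horizon $T$ is fixed, and both $\epsilon$ and $\delta$ tend to zero.

\vspace{1pc}
The single-scale problem is the subject of \cite{Kut}, and a periodic multiscale model is treated in \cite{SC}. For (\ref{model}) on the whole space, Gailus and Spiliopoulos \cite[Theorem 3]{GS} proved asymptotic normality of the MLE and convergence of its moments; discrete observations were later considered in \cite{GS2}. The proof in \cite{GS} verifies the three hypotheses of a theorem of Ibragimov and Has'minskii \cite{IH}: uniform local asymptotic normality, a modulus of continuity for the likelihood ratio, and decay of its Hellinger integral. The verification uses $L^p$ rates of averaging. These in turn rest on the theorems of Pardoux and Veretennikov \cite{PV2} on the smoothness in $x$ of invariant densities and of solutions of Poisson equations. We know of no other proof. Yoshida's quasi-likelihood analysis \cite{Yos}, even in its simplified form, would replace the first half by another general large deviation theorem, and its hypotheses again call for polynomial rates of averaging.

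\vspace{1pc}
The proof given here needs none of these results. It has two parts. Firstly, we write the log-likelihood ratio exactly as a linear term minus a quadratic term, with coefficients that depend on the parameter. Whenever the quadratic term is coercive, comparing the MLE with the true value bounds the scaled error by the supremum of a stochastic integral. Consistency, tightness and all moment bounds follow at once. Secondly, coercivity survives an averaging error of small \emph{fixed} size, so we need only show that such an error is very unlikely. An approximate corrector suffices for this, and we build one from finitely many Poisson equations with frozen $x$. These equations are solved directly in the appendix.

\vspace{1pc}
The individual devices have precedents. Comparison with the true value is the basic inequality of least squares theory \cite{vdG}, and comparison with the maximizer of the limiting quadratic is as in \cite[Theorem 5.23]{vdV}. Nguyen \cite{Ngu} uses compactness of the parameter set in place of a large deviation inequality to obtain moments for discretely sampled ergodic diffusions, assuming a rate for ergodic averages. Approximate correctors belong to the perturbed test function method \cite{Kus}; see \cite{RX} for their use with rough coefficients. The Poisson equation for a fixed operator is studied in \cite{PV1}. Solving it by a Lyapunov function and Harnack's inequality is familiar from ergodic control \cite{ABG}, and it is used to compare invariant measures in \cite{BRS}. Our contribution is to combine these ideas so that rates of averaging are never needed.

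\vspace{1pc}
Section \ref{S:mle} defines the estimator. Section \ref{S:prelim} gives the assumptions, relates them to those of \cite{GS}, and states the averaging result. Section \ref{S:normal} proves the main result, Theorem \ref{main}. Section \ref{S:ext} treats two variants of the likelihood. Section \ref{S:app}, the appendix, contains the deferred proofs.

\section{The Maximum Likelihood Estimator}\label{S:mle}
The set $\Theta$ is open, bounded and convex. We write $\theta$ for the true parameter and $\vartheta$ for a candidate value. Inside time integrals, functions of $(x,y)$ are evaluated at $(X_t,Y_t)$ unless another argument is shown. Put
\begin{align*}
G=(\tau_2\tau_2^T)^{-1}\tau_1\sigma^T(\sigma\sigma^T)^{-1},\qquad
\kappa=\begin{pmatrix}\sigma^T(\sigma\sigma^T)^{-1}\\-\tau_2^TG\end{pmatrix}.
\end{align*}
Let $Z_\vartheta$ be $\epsilon$ times the Girsanov log-likelihood of \cite{GS}. The only property of it that we use is the formula for the likelihood ratio,
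\begin{align}
Z_\vartheta-Z_\theta=\sqrt\epsilon\int_0^T\langle\kappa(c_\vartheta-c_\theta),d(W,B)_t\rangle-\frac12\int_0^T|\kappa(c_\vartheta-c_\theta)|^2dt,\label{ratio}
\end{align}
on which the proof in \cite[Section 5]{GS} is also based. We take the version that is continuous in $\vartheta\in\bar\Theta$, which exists by Lemma \ref{field}(i) below. The MLE $\hat\theta$ is any measurable maximizer of $Z_\vartheta$ over $\bar\Theta$.

\vspace{1pc}
If $\sigma$ is square or $\tau_1\equiv0$, substitution of (\ref{model}) shows that (\ref{ratio}) is satisfied by the expression
\begin{align}
\int_0^T\langle\kappa c_\vartheta,\kappa\,dX_t\rangle-\frac12\int_0^T|\kappa c_\vartheta|^2dt-\sqrt{\epsilon\delta}\int_0^T\langle Gc_\vartheta,dY_t-\delta^{-1}f\,dt\rangle,\label{observed}
\end{align}
which is formula (2) of \cite{GS}. In the remaining case (\ref{observed}) can differ from the Girsanov likelihood, even in distribution. We find the limit law of its maximizer in Section \ref{S:ext}.

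\section{Preliminaries and Assumptions}\label{S:prelim}
As in \cite{GS}, the system (\ref{model}) is taken to be well posed. Write $w(y)=1+|y|^2$ and $a=\tau_1\tau_1^T+\tau_2\tau_2^T$. Let $\mathcal P$ be the class of continuous functions of $(x,y)$ with at most polynomial growth. The letter $C$ denotes a constant that may change from line to line.

\begin{condition}\label{regular} (Regularity) There are $K,q,\lambda>0$ and $r\in[0,1)$ such that, for every $\theta\in\Theta$:
\begin{enumerate}
\item $|c_\theta|\le K(1+|x|^r)w^q$, $|\nabla_xc_\theta|\le Kw^q$, and $|\sigma|\le K(1+|x|^{1/2})w^q$.
\item $c_\theta$ is twice differentiable in $\theta$, and $|\nabla_\theta c_\theta|+|\nabla_\theta^2c_\theta|\le K(1+|x|^2+|y|^2)^q$.
\item $f$ and $a$ are Lipschitz in $x$, uniformly in $y$.
\item For each $g\in\{f,a,c_\theta\}$ there are $C,m$ and $\gamma\in(0,1)$ such that $|g(x,y)-g(x,y')|\le Cw(y)^m|y-y'|^\gamma$ for all $x$ and all $|y-y'|\le1$.
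\item $\sigma\sigma^T\ge\lambda\Id$, $\tau_2\tau_2^T\ge\lambda\Id$, $a$ is bounded, and $\kappa$ is continuous.
\end{enumerate}
\end{condition}

\begin{condition}\label{recur} (Recurrence) $\sup_{x\in\mathcal X}f(x,y)\cdot y\to-\infty$ as $|y|\to\infty$.
\end{condition}

By item 5, $\kappa$ is bounded. By item 2, $c_\theta$ and $\nabla_\theta c_\theta$ are Lipschitz in $\theta$ and extend to $\bar\Theta$. Both lie in $\mathcal P$, since $\nabla_\theta c_\theta$ is a locally uniform limit of difference quotients.

\vspace{1pc}
Let $\mu_x$ be the invariant probability measure of the diffusion on $\mathcal Y$ generated by
\begin{align*}
\LL_x=f(x,\cdot)\cdot\nabla_y+\tfrac12a(x,\cdot):\nabla_y^2
\end{align*}
(see \cite{Ver} for its existence). We write $\mu_x(h)=\int h\,d\mu_x$ and $\bar\varphi(x)=\mu_x(\varphi(x,\cdot))$. The first lemma shows that the objects in the main theorem are well defined.

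\begin{lemma}\label{defined} Assume Conditions \ref{regular} and \ref{recur}. Each moment of $\mu_x$ is bounded in $x$, and $\bar\varphi$ is continuous for every $\varphi\in\mathcal P$. For $\theta\in\Theta$ the function $\bar c_\theta$ is locally Lipschitz, and
\begin{align*}
\bar X^\theta_t=x_0+\int_0^t\bar c_\theta(\bar X^\theta_s)ds
\end{align*}
has a unique solution on $[0,T]$. The Fisher information
\begin{align*}
I(\theta)=\int_0^T\overline{(\kappa\nabla_\theta c_\theta)^T(\kappa\nabla_\theta c_\theta)}(\bar X_t^\theta)dt
\end{align*}
is continuous in $\theta$.
\end{lemma}

We prove it in Section \ref{SS:poisson}.

\begin{condition}\label{ident} (Identifiability and Nondegeneracy) For every $\theta\in\Theta$, the matrix $I(\theta)$ is positive definite and
\begin{align*}
\int_0^T\overline{|\kappa(c_\vartheta-c_\theta)|^2}(\bar X^\theta_t)dt>0\qquad\text{for all }\vartheta\in\bar\Theta\setminus\{\theta\}.
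\end{align*}
\end{condition}

\begin{remark}\rm Conditions \ref{regular}--\ref{ident} follow from Conditions 1--5 of \cite{GS}, read as they are used there. Three points deserve mention.

(a) An upper bound on $a$ is not displayed in \cite{GS}, but it is a hypothesis of the results of \cite{PV2} applied there. Without it $\mu_x$ need not exist: in one dimension, take $a=w^{1/4}$ and $f=-yw^{-7/8}$.

(b) We understand the H\"older conditions of \cite{GS} to include derivatives of order zero, and the bounds on $\theta$-derivatives to be uniform on $\Theta$. They are used in this way in the proofs of Theorem 1 and Lemma 1 of \cite{GS}.

(c) Condition 4 of \cite{GS} asks that the integral in Condition \ref{ident} be at least a multiple of $\eta$ whenever $|\vartheta-\theta|>\eta$. This cannot hold for small $\eta$, because the integral is $O(|\vartheta-\theta|^2)$. Our condition follows from that one with any positive lower bound in place of $\eta$.

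We do not need second derivatives in $x$ or $y$, or the continuity assumptions in Condition 5 of \cite{GS}.
\end{remark}

Uniformity in $\theta$ will be obtained by arguing along sequences. From now on we fix $(\epsilon_n,\delta_n)\to0$ in $(0,1]^2$ and $\theta_n\to\theta$ in $\Theta$. We let $(X,Y)$ solve (\ref{model}) with parameters $(\epsilon_n,\delta_n,\theta_n)$, and we often omit the index $n$. Constants never depend on $n$.

\begin{definition}\rm Events $E_n$ hold \emph{with overwhelming probability} (w.o.p.) if $P(E_n^c)=O((\epsilon_n+\delta_n)^N)$ for every $N$. Random variables $\xi_n$ are \emph{negligible} if, for each $\eta>0$, we have $|\xi_n|\le\eta$ w.o.p.
\end{definition}

Finitely many events that hold w.o.p.\ do so simultaneously. If $\xi_n$ is bounded in every $L^p$, then $\sqrt{\epsilon_n}\,\xi_n$ and $\sqrt{\delta_n}\,\xi_n$ are negligible, by Markov's inequality. The following statement is all that we need from averaging.

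\begin{theorem}\label{average} Assume Conditions \ref{regular} and \ref{recur}. For every $\varphi\in\mathcal P$, the difference
\begin{align*}
\int_0^T\varphi(X_t,Y_t)dt-\int_0^T\bar\varphi(\bar X^\theta_t)dt
\end{align*}
is negligible.
\end{theorem}

We prove it in Section \ref{SS:average}.

\section{Asymptotic Normality of the MLE}\label{S:normal}
For $\theta',\vartheta\in\bar\Theta$ set
\begin{align*}
F_{\theta',\vartheta}=\kappa\int_0^1\nabla_\theta c_{\theta'+s(\vartheta-\theta')}ds,\qquad\text{so that}\qquad\kappa(c_\vartheta-c_{\theta'})=F_{\theta',\vartheta}(\vartheta-\theta').
\end{align*}
Define
\begin{align*}
S_n(\vartheta)=\int_0^TF_{\theta_n,\vartheta}^T\,d(W,B)_t,\qquad
J_n(\vartheta)=\int_0^TF_{\theta_n,\vartheta}^TF_{\theta_n,\vartheta}\,dt,\qquad
J(\vartheta)=\int_0^T\overline{F_{\theta,\vartheta}^TF_{\theta,\vartheta}}(\bar X^\theta_t)dt.
\end{align*}
Note that $J(\theta)=I(\theta)$. For $\vartheta=\theta_n+\sqrt{\epsilon_n}\,u\in\bar\Theta$, formula (\ref{ratio}) becomes the exact identity
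\begin{align}
\Lambda_n(u):=\frac{Z_\vartheta-Z_{\theta_n}}{\epsilon_n}=u\cdot S_n(\vartheta)-\frac12u^TJ_n(\vartheta)u.\label{exact}
\end{align}

\begin{lemma}\label{field} Assume Conditions \ref{regular}, \ref{recur} and \ref{ident}.
\begin{enumerate}
\item[(i)] $S_n$ has a version whose $\frac12$-H\"older norm on $\bar\Theta$,
\[
\Gamma_n=\sup_\vartheta|S_n(\vartheta)|+\sup_{\vartheta\ne\vartheta'}\frac{|S_n(\vartheta)-S_n(\vartheta')|}{|\vartheta-\vartheta'|^{1/2}},
\]
is bounded in every $L^p$.
\item[(ii)] $J$ is continuous, and $\sup_\vartheta|J_n(\vartheta)-J(\vartheta)|$ is negligible.
\item[(iii)] There is $\nu>0$ such that, w.o.p., $(\vartheta-\theta_n)^TJ_n(\vartheta)(\vartheta-\theta_n)\ge\nu|\vartheta-\theta_n|^2$ for all $\vartheta\in\bar\Theta$.
\item[(iv)] $S_n(\theta_n)\Rightarrow\mathcal N(0,I(\theta))$.
\end{enumerate}
\end{lemma}

We prove it in Section \ref{SS:field}.

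\begin{theorem}\label{main} Assume Conditions \ref{regular}, \ref{recur} and \ref{ident}. Let $(\epsilon_n,\delta_n)\to0$, let $\tilde\Theta\subset\Theta$ be compact, and let $\zeta\sim\mathcal N(0,\Id)$. Then
\begin{align}
\lim_{n\to\infty}\sup_{\theta\in\tilde\Theta}\Big|E_\theta\,g\Big((I(\theta)/\epsilon_n)^{1/2}(\hat\theta_n-\theta)\Big)-Eg(\zeta)\Big|=0\label{claim}
\end{align}
for every bounded continuous $g$. If $\delta_n\le\epsilon_n^\alpha$ for some $\alpha>0$ and all large $n$, then (\ref{claim}) holds for every continuous $g$ of polynomial growth, and in particular for $g(u)=|u|^p$ with any $p>0$.
\end{theorem}

\noindent\textit{Proof.} By compactness of $\tilde\Theta$, it suffices to prove convergence along a sequence of true values $\theta_n\to\theta$. Put $I=I(\theta)$ and $\hat u_n=(\hat\theta_n-\theta_n)/\sqrt{\epsilon_n}$. Since $I(\theta_n)\to I$, we must show that $\hat u_n\Rightarrow\mathcal N(0,I^{-1})$ and that, if $\delta_n\le\epsilon_n^\alpha$, the sequence $\hat u_n$ is bounded in every $L^p$. The last assertion of the theorem then follows by uniform integrability.

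\vspace{1pc}
\noindent\textit{Tightness and moments.} On the event of Lemma \ref{field}(iii), identity (\ref{exact}) gives
\begin{align}
0=\Lambda_n(0)\le\Lambda_n(\hat u_n)\le\Gamma_n|\hat u_n|-\frac\nu2|\hat u_n|^2,\qquad\text{so}\qquad|\hat u_n|\le\frac{2\Gamma_n}\nu.\label{basic}
\end{align}
Hence $\hat u_n$ is tight. Off that event we still have $|\hat u_n|\le\operatorname{diam}(\Theta)/\sqrt{\epsilon_n}$. Therefore, for all $p$ and $N$,
\begin{align*}
E|\hat u_n|^p\le(2/\nu)^pE\Gamma_n^p+C_{p,N}\,\epsilon_n^{-p/2}(\epsilon_n+\delta_n)^N.
\end{align*}
If $\delta_n\le\epsilon_n^\alpha$, the right side is bounded once $N\ge p/(2\min\{\alpha,1\})$.

\vspace{1pc}
\noindent\textit{The limit law.} Let $u_n^*=I^{-1}S_n(\theta_n)$. By Lemma \ref{field}(iv), $u_n^*\Rightarrow\mathcal N(0,I^{-1})$. In particular, $\theta_n+\sqrt{\epsilon_n}u_n^*\in\Theta$ with probability tending to one. Let $u_n$ be either of the tight sequences $\hat u_n$ and $u_n^*$. Then (\ref{exact}) and parts (i) and (ii) of Lemma \ref{field} give
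\begin{align*}
\Lambda_n(u_n)&=u_n\cdot S_n(\theta_n)-\tfrac12u_n^TIu_n+o_P(1)\\
&=\tfrac12|I^{1/2}u_n^*|^2-\tfrac12|I^{1/2}(u_n-u_n^*)|^2+o_P(1).
\end{align*}
The inequality $\Lambda_n(\hat u_n)\ge\Lambda_n(u_n^*)$ now reads $|I^{1/2}(\hat u_n-u_n^*)|^2\le o_P(1)$. Thus $\hat u_n$ has the same limit law as $u_n^*$.
\qed

\section{Possible Extensions}\label{S:ext}
Suppose that $\kappa$ is replaced, in the stochastic integral of (\ref{ratio}) only, by a matrix $\tilde\kappa$ with $\tilde\kappa^T\tilde\kappa\in\mathcal P$. This changes $S_n$ and leaves $J_n$ as it is. The proof of Lemma \ref{field}(i) uses only polynomial growth. In the proof of (iv), the quadratic variation now converges, by Theorem \ref{average}, to
\begin{align*}
\Sigma(\theta)=\int_0^T\overline{(\tilde\kappa\nabla_\theta c_\theta)^T(\tilde\kappa\nabla_\theta c_\theta)}(\bar X_t^\theta)dt.
\end{align*}
So Theorem \ref{main} holds with $\zeta\sim\mathcal N(0,I^{-1/2}\Sigma I^{-1/2})$, the matrices being evaluated at the true parameter. Two cases are of interest.

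\vspace{1pc}
Firstly, let $\Pi=\sigma^T(\sigma\sigma^T)^{-1}\sigma$. For a general rectangular $\sigma$, substituting (\ref{model}) into (\ref{observed}) gives
\begin{align*}
\tilde\kappa=\kappa-\begin{pmatrix}(\Id-\Pi)\tau_1^TG\\0\end{pmatrix},
\end{align*}
and the above applies when, for instance, $\sigma,\tau_1,\tau_2$ are continuous. The correction can matter. For $c_\theta=\theta$, $f=-y$, $\sigma=(1,0)$, $\tau_1=(1,1)$ and $\tau_2=1$, we get $I=2T$ and $\Sigma=3T$. The maximizer of (\ref{observed}) then has limiting variance $3/(4T)$ rather than $1/(2T)$. For rectangular $\sigma$ and correlated noise, Theorem 3 of \cite{GS} must therefore be read as a statement about (\ref{ratio}), as we have done.

\vspace{1pc}
Secondly, dropping the last integral in (\ref{observed}) gives the quasi-likelihood of \cite[Section 6]{GS}, whose maximizer is shown there to be consistent. It corresponds to $\tilde\kappa^T=(\kappa^T\kappa\sigma,\,0)$, so that estimator is asymptotically normal as well.

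\section{Appendix}\label{S:app}
Besides It\^o's formula and the Burkholder-Davis-Gundy (BDG) inequality, we use four textbook facts. Let $\BB_\rho$ be the open ball of radius $\rho$ about the origin. In (a)--(c), $L=b\cdot\nabla+\frac12A:\nabla^2$ has $A\ge\lambda\Id$ and coefficients in $C^\gamma$ of the closed ball concerned. Constants depend only on the dimension, the radius, $\lambda$, $\gamma$ and a bound for the $C^\gamma$ norms of the coefficients.
\begin{enumerate}
\item[(a)] For $h\in C^\gamma(\bar\BB_\rho)$, the problem $Lu=h$ in $\BB_\rho$, $u=0$ on $\partial\BB_\rho$, has a unique solution in $C^{2,\gamma}(\bar\BB_\rho)$. A function with $Lu\ge0$ in a bounded domain, continuous on its closure, attains its maximum on the boundary \cite[Theorems 6.14 and 3.1]{GT}.
\item[(b)] (Harnack) If $v\in C^2(\bar\BB_{4\rho})$ is nonnegative, then $\sup_{\BB_\rho}v\le C(\inf_{\BB_\rho}v+\sup_{\BB_{4\rho}}|Lv|)$ \cite[Theorems 9.20 and 9.22]{GT}.
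\item[(c)] (Schauder) $\|u\|_{C^{2,\gamma}(\BB_{1/2})}\le C(\sup_{\BB_1}|u|+\|Lu\|_{C^\gamma(\BB_1)})$ for $u\in C^{2,\gamma}(\bar\BB_1)$ \cite[Corollary 6.3]{GT}.
\item[(d)] (Kolmogorov) If a random field on a cube in $\mathbb R^D$ satisfies $\|\xi(\vartheta)-\xi(\vartheta')\|_{L^p}\le C|\vartheta-\vartheta'|$ with $p>2D$, then it has a version whose $\frac12$-H\"older seminorm has $L^p$ norm bounded in terms of $C$, $p$ and the cube \cite[Theorem I.2.1]{RY}.
\end{enumerate}
Conditions \ref{regular} and \ref{recur} are in force throughout.

\subsection{The Frozen Poisson Equation}\label{SS:poisson}
We first note that $f$ is bounded by a power of $w$, uniformly in $x$. By Condition \ref{regular}.4, it is enough to bound $f(x,0)$. Choose $\rho$ such that $f(x,y)\cdot y\le0$ whenever $|y|=\rho$, and take such a $y$ in the direction of $f(x,0)$. Then $\rho|f(x,0)|\le(f(x,0)-f(x,y))\cdot y\le C\rho$.

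For $k\ge0$, direct differentiation gives $\LL_xw^{k+1}\le(k+1)w^k\,(2f\cdot y+(2k+1)\operatorname{tr}a)$. By Condition \ref{recur}, there are therefore $\rho_k,b_k>0$ such that
\begin{align}
\LL_xw^{k+1}\le-w^k+b_k\mathbf 1_{\BB_{\rho_k}}\qquad\text{for all }x.\label{lyap}
\end{align}
For the frozen diffusion started at $y$, It\^o's formula and (\ref{lyap}) bound the expected average of $w^k$ over $[0,t]$ by $b_k+w^{k+1}(y)/t$. By invariance, $\mu_x(\min\{j,w^k\})\le\mu_x(\min\{j,b_k+w^{k+1}/t\})$. Letting $t\to\infty$ and then $j\to\infty$, we obtain
\begin{align}
\mu_x(w^k)\le b_k.\label{mumoment}
\end{align}
It\^o's formula for the stationary frozen diffusion now shows that $\mu_x(\LL_xg)=0$ whenever $g\in C^2(\mathcal Y)$ and its first two derivatives grow at most polynomially.

\begin{lemma}\label{poisson} Let $k\ge0$ and $\gamma\in(0,1)$. Suppose that $|h|\le w^k$ and that $|h(y)-h(y')|\le w(y)^k|y-y'|^\gamma$ for $|y-y'|\le1$. There are $C$ and $m$, depending only on $k$, $\gamma$, $f$ and $a$, such that for every $x$ some $\Phi\in C^2(\mathcal Y)$ satisfies
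\begin{align*}
\LL_x\Phi=h-\mu_x(h),\qquad|\Phi|+|\nabla\Phi|+|\nabla^2\Phi|\le Cw^m.
\end{align*}
Moreover, $|\mu_x(h)-\mu_{x'}(h)|\le C|x-x'|$ for all $x,x'$.
\end{lemma}

\noindent\textit{Proof.} Decreasing $\gamma$, we may assume that it is also a H\"older exponent for $f$ and $a$. Write $L=\LL_x$, $V=w^{k+1}$, $\rho=\rho_k$ and $b=b_k$. For $j>4\rho$, use (a) to solve
\begin{align*}
Lu=h-\beta\ \text{ in }\BB_j,\qquad u=0\ \text{ on }\partial\BB_j,
\end{align*}
with the constant $\beta$ chosen so that $u(0)=0$. This choice is possible because the solution of $Lv=-1$ with zero boundary values is nonnegative and cannot have an interior minimum, so that $v(0)>0$. The bounds that follow are uniform in $j$ and $x$.

\vspace{1pc}
\noindent\textit{The constant.} By (\ref{lyap}), $L(\pm u-V)\ge\mp\beta-b$. The function $\pm u-V$ is larger at the origin than on $\partial\BB_j$, so the maximum principle forces $\mp\beta-b<0$. Thus $|\beta|<b$, and $|Lu|\le Aw^k$ with $A=1+b$.

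\vspace{1pc}
\noindent\textit{The solution.} Let $M=\max_{\bar\BB_\rho}u\ge0$. On the annulus $\rho<|y|<j$ we have $L(u-AV)\ge0$. Hence $u\le M+AV$ on all of $\BB_j$. With $A'=A\sup_{\BB_{4\rho}}V$, the function $v=M+A'-u$ is nonnegative on $\BB_{4\rho}$. It equals $M+A'$ at the origin, and its infimum over $\BB_\rho$ is $A'$. So (b) gives $M\le C$. The same argument applies to $-u$, and therefore $|u|\le CV$.

\vspace{1pc}
\noindent\textit{The derivatives.} Choose $m_1$ such that the $C^\gamma$ norms of $f(x,\cdot)$ and $a(x,\cdot)$ on the unit ball about $y$ are at most $Cw(y)^{m_1}$. For $|y|\le j-1$, put $\ell=w(y)^{-m_1/\gamma}$. On $\BB_1$, the function $z\mapsto u(y+\ell z)$ solves an equation with diffusion matrix $a(x,y+\ell z)$, drift $\ell f(x,y+\ell z)$ and right side $\ell^2(h(y+\ell z)-\beta)$. The coefficients have $C^\gamma$ norm at most $C$, and the right side has $C^\gamma$ norm at most $Cw(y)^k$. By (c), the $C^{2,\gamma}$ norm of $u$ on the ball of radius $\ell/2$ about $y$ is at most $C\ell^{-3}V(y)=Cw(y)^m$.

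\vspace{1pc}
By the Arzel\`a-Ascoli theorem, along a subsequence $j\to\infty$ the constants $\beta$ converge and the functions $u$ converge in $C^2_{\rm loc}$. The limit $\Phi$ obeys the stated bounds and solves $L\Phi=h-\beta_\infty$. Integration against $\mu_x$ shows that $\beta_\infty=\mu_x(h)$. Finally, since $\mu_{x'}(\LL_{x'}\Phi)=0$,
\begin{align*}
|\mu_{x'}(h)-\mu_x(h)|=|\mu_{x'}((\LL_x-\LL_{x'})\Phi)|\le C|x-x'|\,\mu_{x'}(w^m)\le C|x-x'|.
\end{align*}
\qed

\begin{lemma}\label{corrector} Let $\varphi\in\mathcal P$ be real valued. Then $\bar\varphi$ is continuous. For each $R>0$ there is $m$ with the following property. For every $\eta>0$ there is $\Psi\in C^2(\mathcal X\times\mathcal Y)$, bounded together with its first and second derivatives by a multiple of $w^m$, such that
\begin{align*}
|\varphi(x,y)-\bar\varphi(x)-\LL_x\Psi(x,y)|\le\eta\,w(y)^m\qquad\text{for }|x|\le R\text{ and all }y.
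\end{align*}
\end{lemma}

\noindent\textit{Proof.} Restrict $x$ to the ball $|x|\le R$, and choose $k$ such that $\varphi/w^k\to0$ as $|y|\to\infty$, uniformly on this ball. Fix $x_*$ in the ball and $\eta'>0$. There is $h\in C_c^\infty(\mathcal Y)$ such that $|\varphi(x,\cdot)-h|\le\eta'w^k$ for all $x$ near $x_*$. By (\ref{mumoment}), $|\bar\varphi(x)-\mu_x(h)|\le b_k\eta'$ for these $x$. Since $x\mapsto\mu_x(h)$ is Lipschitz and $\eta'$ is arbitrary, $\bar\varphi$ is continuous.

Lemma \ref{poisson}, applied to a multiple of $h$ with exponents $0$ and $\frac12$, gives $\Phi$ with $\LL_{x_*}\Phi=h-\mu_{x_*}(h)$. This $\Phi$ and its first two derivatives are bounded by $C_hw^{m_0}$, where $m_0$ does not depend on $h$. We have
\begin{align*}
\varphi-\bar\varphi-\LL_x\Phi=(\varphi-h)+(\mu_x(h)-\bar\varphi)+(\mu_{x_*}(h)-\mu_x(h))+(\LL_{x_*}-\LL_x)\Phi.
\end{align*}
With $m=\max\{k,m_0\}$, the right side is at most $((1+b_k)\eta'+C_h|x-x_*|)w^m$ in absolute value. For $\eta'$ small, this is at most $\eta w^m$ on a neighborhood of $x_*$. Cover the ball by finitely many such neighborhoods, with associated functions $\Phi_i$, and take a subordinate partition of unity $\chi_i\in C_c^\infty(\mathcal X)$. Since $\LL_x$ acts only on $y$, the function $\Psi(x,y)=\sum_i\chi_i(x)\Phi_i(y)$ has the required properties.
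\qed

\vspace{1pc}
\noindent\textit{Proof of Lemma \ref{defined}.} The first two assertions are (\ref{mumoment}) and Lemma \ref{corrector}. Next,
\begin{align*}
\bar c_\theta(x)-\bar c_\theta(x')=\mu_x\big(c_\theta(x,\cdot)-c_\theta(x',\cdot)\big)+(\mu_x-\mu_{x'})\big(c_\theta(x',\cdot)\big).
\end{align*}
On bounded sets both terms are $O(|x-x'|)$, the first by the bound on $\nabla_xc_\theta$ and the second by Lemma \ref{poisson}. Also $|\bar c_\theta(x)|\le C(1+|x|^r)$. So $\bar X^\theta$ exists, is unique, and is bounded uniformly in $\theta$. On bounded sets of $x$, both $\bar c_\theta(x)$ and the averaged matrix in the definition of $I(\theta)$ are Lipschitz in $\theta$. Gr\"onwall's inequality shows that $\bar X^\theta$ is continuous in $\theta$, uniformly in time, and the continuity of $I$ follows.
\qed

\subsection{Moment Bounds and Averaging}\label{SS:average}
\begin{lemma}\label{bounds} For every $k\ge0$, the random variable
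\begin{align*}
\sup_{t\le T}|X_t|+\delta\sup_{t\le T}w^k(Y_t)+\int_0^Tw^k(Y_t)dt
\end{align*}
is bounded in every $L^p$, and w.o.p.\ it is bounded by a constant.
\end{lemma}

\noindent\textit{Proof.} By It\^o's formula and (\ref{lyap}),
\begin{align*}
\delta w^{k+1}(Y_t)+\int_0^tw^k(Y_s)ds\le C+\sqrt\delta M_t,\qquad M_t=\int_0^t\nabla w^{k+1}\cdot(\tau_1dW_s+\tau_2dB_s).
\end{align*}
Stopping and taking expectations gives $E\int_0^Tw^k(Y_t)dt\le C$. As this holds for every $k$, the BDG inequality bounds $\sup_t|M_t|$ in every $L^p$. Both claims about $Y$ follow from the display.

We may assume $r\ge\frac12$. Let $X^*=\sup_t|X_t|$ and $N^*=\sup_t|\int_0^t\sigma dW_s|$. Then
\begin{align}
X^*\le|x_0|+K\big(1+(X^*)^r\big)\int_0^Tw^q(Y_t)dt+\sqrt\epsilon N^*.\label{xstar}
\end{align}
The BDG and H\"older inequalities give $\|N^*\|_{L^p}\le C(1+\|X^*\|_{L^p}^{1/2})$, and then $\|X^*\|_{L^p}\le C(1+\|X^*\|_{L^p}^r)$. The same inequalities hold for $X$ stopped on leaving any large ball, when all the norms are finite. Since $r<1$, it follows that $X^*$ and $N^*$ are bounded in $L^p$. Thus $\sqrt\epsilon N^*$ is negligible. By (\ref{xstar}), $X^*\le C(1+(X^*)^r)$ w.o.p., which bounds $X^*$ by a constant.
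\qed

\vspace{1pc}
We will use the lemma through the following consequence. If $|\varphi|$ is bounded by a fixed polynomial, then
\begin{align}
\int_0^T|\varphi|dt\quad\text{and}\quad\sup_{t\le T}\Big|\int_0^t\varphi\,d(W,B)_s\Big|\quad\text{are bounded in every }L^p,\qquad\int_0^T|\varphi|dt\le C\ \text{ w.o.p.}\label{poly}
\end{align}
The constants depend on $\varphi$ only through that polynomial.

\vspace{1pc}
\noindent\textit{Proof of Theorem \ref{average}.} We may treat each component of $\varphi$ separately. Choose $R\ge\sup_t|\bar X_t^\theta|$ such that $\sup_t|X_t|\le R$ w.o.p. We first show that
\begin{align}
\sup_{t\le T}\Big|\int_0^t\big(\varphi(X_s,Y_s)-\bar\varphi(X_s)\big)ds\Big|\quad\text{is negligible.}\label{ergodic}
\end{align}
Given $\eta>0$, take $m$ and $\Psi$ from Lemma \ref{corrector}. It\^o's formula gives
\begin{align*}
\int_0^t\LL_x\Psi\,ds={}&\delta\Psi(X_t,Y_t)-\delta\Psi(x_0,y_0)
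-\sqrt\delta\int_0^t\Big(\nabla_y\Psi\cdot(\tau_1dW_s+\tau_2dB_s)+\sqrt{\epsilon\delta}\,\nabla_x\Psi\cdot\sigma dW_s\Big)\\
&-\sqrt\delta\int_0^t\Big(\sqrt\delta\,c_{\theta_n}\cdot\nabla_x\Psi+\frac{\epsilon\sqrt\delta}2\sigma\sigma^T:\nabla_x^2\Psi+\sqrt\epsilon\,\sigma\tau_1^T:\nabla_x\nabla_y\Psi\Big)ds.
\end{align*}
Here $\delta|\Psi(X_t,Y_t)|\le C\sqrt\delta\,(\delta\sup_tw^{2m}(Y_t))^{1/2}$. By Lemma \ref{bounds} and (\ref{poly}), the supremum over $t$ of the absolute value of the right side is $O(\sqrt\delta)$ in every $L^p$, hence negligible. So w.o.p.\ the quantity in (\ref{ergodic}) is at most
\[
\eta+\eta\int_0^Tw^m(Y_t)dt\le C\eta.
\]
This last constant does not depend on $\eta$, because $m$ does not. This proves (\ref{ergodic}).

Now write
\begin{align*}
X_t-\bar X^\theta_t={}&\int_0^t\big(\bar c_\theta(X_s)-\bar c_\theta(\bar X^\theta_s)\big)ds\\
&+\int_0^t(c_{\theta_n}-c_\theta)ds+\int_0^t\big(c_\theta(X_s,Y_s)-\bar c_\theta(X_s)\big)ds+\sqrt\epsilon\int_0^t\sigma dW_s.
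\end{align*}
The three terms on the second line are negligible uniformly in $t$. The first is at most $C|\theta_n-\theta|$ w.o.p.\ by (\ref{poly}), the second is covered by (\ref{ergodic}), and the third by (\ref{poly}). Since $\bar c_\theta$ is Lipschitz on $|x|\le R$, Gr\"onwall's inequality shows that $\sup_t|X_t-\bar X^\theta_t|$ is negligible. As $\bar\varphi$ is uniformly continuous on $|x|\le R$, we may replace $\bar\varphi(X_s)$ by $\bar\varphi(\bar X_s^\theta)$ in (\ref{ergodic}).
\qed

\subsection{The Lemma Establishing Asymptotic Normality}\label{SS:field}
\noindent\textit{Proof of Lemma \ref{field}.} By Condition \ref{regular}, each $F_{\theta',\vartheta}$ lies in $\mathcal P$. Both $|F_{\theta',\vartheta}|$ and its Lipschitz constant in $(\theta',\vartheta)$ are bounded by $C(1+|x|^2+|y|^2)^q$.

\vspace{1pc}
(i) By (\ref{poly}), $\|S_n(\vartheta)\|_{L^p}\le C$ and $\|S_n(\vartheta)-S_n(\vartheta')\|_{L^p}\le C|\vartheta-\vartheta'|$ for every $p$. Extend $S_n$ to a cube by composing it with the nearest-point projection onto $\bar\Theta$, which is $1$-Lipschitz, and apply (d).

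\vspace{1pc}
(ii) By (\ref{poly}), w.o.p.\ the map $(\theta',\vartheta)\mapsto\int_0^TF_{\theta',\vartheta}^TF_{\theta',\vartheta}dt$ is Lipschitz with a deterministic constant. By (\ref{mumoment}), $J$ is Lipschitz too. It therefore suffices to replace $\theta_n$ by $\theta$ in the definition of $J_n$ and to consider the finitely many points of a fine net in $\bar\Theta$. At each such point Theorem \ref{average} applies.

\vspace{1pc}
(iii) Since $J(\theta)=I(\theta)$ is positive definite, there are $\nu>0$ and an open ball $U$ about $\theta$ on which $J\ge3\nu\Id$. On the compact set $\bar\Theta\setminus U$, the function
\begin{align*}
(\vartheta-\theta)^TJ(\vartheta)(\vartheta-\theta)=\int_0^T\overline{|\kappa(c_\vartheta-c_\theta)|^2}(\bar X_t^\theta)dt
\end{align*}
is continuous, and it is positive by Condition \ref{ident}. After decreasing $\nu$, it is at least $3\nu|\vartheta-\theta|^2$ there. Because $\theta_n\to\theta$, for large $n$ we have $(\vartheta-\theta_n)^TJ(\vartheta)(\vartheta-\theta_n)\ge2\nu|\vartheta-\theta_n|^2$ both on $U$ and off it. By (ii), $\sup_\vartheta|J_n(\vartheta)-J(\vartheta)|\le\nu$ w.o.p., and (iii) follows.

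\vspace{1pc}
(iv) Fix $v\in\mathbb R^D$ and let $M_t=v\cdot\int_0^tF_{\theta_n,\theta_n}^Td(W,B)_s$. By (ii), $\langle M\rangle_T=v^TJ_n(\theta_n)v$ converges in probability to $s^2=v^TI(\theta)v$. Let $T'$ be the smaller of $T$ and the first time that $\langle M\rangle$ reaches $s^2+1$, so that $P(T'<T)\to0$. The local martingale $\exp(iM+\frac12\langle M\rangle)$ is bounded up to time $T'$, whence $E\exp(iM_{T'}+\frac12\langle M\rangle_{T'})=1$. By bounded convergence, $E\exp(iv\cdot S_n(\theta_n))\to e^{-s^2/2}$.
\qed

\end{document}
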